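\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\gH}{g_{\Hyp}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}

\title[Large causal diamonds and the $N$-bound]{Large causal diamonds in vacuum and the $N$-bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The aim of this paper is to show that a positive cosmological constant $\Lambda$ does not limit the size of the region that a single observer can probe. Bousso's $N$-bound asserts that no causal diamond carries more entropy than the horizon of de Sitter space. Counterexamples were known in dimension at least five, by a mechanism that is not available in dimension four. We construct smooth, spatially closed, four-dimensional solutions of $\Ric=\Lambda g$ with a causal diamond that contains arbitrarily large portions of any prescribed number of Schwarzschild--de Sitter static patches, and whose edge has arbitrarily large area. As applications, we obtain the failure of the $N$-bound in vacuum by an arbitrary factor, and an explicit counterexample given by a quotient of the Schwarzschild--de Sitter space-time.
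\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A positive cosmological constant $\Lambda$ is known to limit the size of horizons. In de Sitter space, the horizon of an inertial observer has area $12\pi/\Lambda$, and Gibbons--Hawking~\cite{GH} assigned to it the entropy $N=3\pi/\Lambda$ (a quarter of the area, in Planck units). In asymptotically de Sitter space-times satisfying the dominant energy condition and suitable global assumptions, a connected section of a black-hole event horizon has area at most $4\pi/\Lambda$, see Hayward--Shiromizu--Nakao~\cite{HSN}. Moreover, the black-hole and cosmological event horizons have total area at most $12\pi/\Lambda$, see Maeda--Koike--Narita--Ishibashi~\cite{MKNI}. Such facts support the proposal of Banks~\cite{Banks} and Fischler that a universe with $\Lambda>0$ is a quantum system with only $e^N$ states. Bousso~\cite{Bousso} extracted from this proposal a testable prediction, the \emph{$N$-bound}: in every universe with cosmological constant $\Lambda>0$, the entropy accessible to an observer is at most $N$.

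This paper shows that the $N$-bound is false in four dimensions, by an arbitrarily large factor, and already in the absence of matter.

Let us first recall what the conjecture says. An experiment that starts at an event $p$ and ends at an event $q$ can probe only the \emph{causal diamond} $C(p,q)$, whose two bounding light-cones meet along the \emph{edge} $E(p,q)$:
\[
C(p,q):=J^+(p)\cap J^-(q),\qquad E(p,q):=\partial J^+(p)\cap\partial J^-(q).
\]
The accessible entropy, as counted in~\cite{Bousso}, has two parts:
\begin{enumerate}
\item \emph{Matter and black holes}: the entropy of the matter in $C(p,q)$, and a quarter of the area of the black holes probed by the experiment.
\item \emph{Cosmological horizons}: a quarter of the area of the cosmological horizons approached by the edge.
\end{enumerate}
The geometric core of the $N$-bound is the area inequality
\begin{equation}\label{eq:Nbound}
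|E(p,q)|\le \frac{12\pi}{\Lambda},
\end{equation}
which is asymptotically saturated by large diamonds in de Sitter space.

\subsection*{Background on the $N$-bound and on gluing}

Bousso~\cite{Bousso} derived the $N$-bound for central observers in spherically symmetric space-times, from the covariant entropy bound and a Bekenstein-type bound. He expected that the symmetry assumption could be removed.

Bousso--DeWolfe--Myers~\cite{BDM} showed that this is not so in dimension at least five. There, the Einstein equations with $\Lambda>0$ and a form field have solutions $AdS_d\times S^{d'}$ with $d\geq3$, in which the accessible entropy is unbounded. Their examples leave out dimension four, for which the conjecture was formulated; see also the review~\cite{BoussoRev}. In dimension four, Clarkson--Ghezelbash--Mann~\cite{CGM} found Taub--NUT--de Sitter solutions whose thermodynamic entropy exceeds $N$. That entropy is defined through the gravitational action, and is not attached to a causal diamond. To our knowledge, no four-dimensional counterexample to the $N$-bound for causal diamonds was known, with or without matter.

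Our construction relies on the localized gluing of solutions of the constraint equations, initiated by Corvino~\cite{Corvino} and developed, among others, by Chru\'sciel--Delay~\cite{CD03,CD18} and Delay~\cite{Delay}. Placing several asymptotically hyperbolic manifolds in disjoint half-spaces of $\Hyp^3$ is the Maskit gluing of Mazzeo--Pacard~\cite{MP}, in the localized form of~\cite{CD18}. Vacuum space-times with many exact Schwarzschild--de Sitter regions were constructed by Hintz~\cite{Hintz}, who glued them into de Sitter space near conformal infinity. What is new here is that all the regions are arranged inside one causal diamond.

\subsection*{Challenges}

The four-dimensional analogues of the products in~\cite{BDM} have a two-dimensional Lorentzian factor, and their spheres have area at most $4\pi/\Lambda$. So one cannot hope to enlarge a single horizon in this way, and it is natural to try to accumulate many horizons instead.

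The first difficulty is causal. It is easy to have many horizons on one Cauchy surface, as in the periodic extension of Schwarzschild--de Sitter. However, the same observer must be able both to send a signal to each of them and to receive the answer.

The second difficulty is analytic. A diamond that probes a cosmological horizon extends over a long time, whereas the long-time evolution of vacuum data with several black holes is not known in general.

\subsection*{Main results}

We state the results in a simplified form, and refer to the body of the paper for the precise versions. The edge need not be smooth; its area is defined in Section~\ref{SS:causal}.

\subsubsection*{\textbf{Vacuum diamonds of arbitrarily large area}}

\begin{theorem}\label{T:intro}
Let $\Lambda>0$, $k\in\mathbb N$ and $\varepsilon>0$. There exist a smooth, connected, globally hyperbolic, four-dimensional space-time $(M,g)$ with compact Cauchy surfaces and $\Ric=\Lambda g$, and two points $p\ll q$ in $M$, such that
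\[
|E(p,q)|>k\cdot\frac{12\pi}{\Lambda}-\varepsilon .
\]
\end{theorem}

In fact, one can prescribe any subextremal mass and any compact subset of the corresponding Schwarzschild--de Sitter static patch, and require that $C(p,q)$ contain $k$ disjoint isometric copies of this set (Theorem~\ref{T:main}). The observer can therefore send a probe to each of $k$ different black holes, let it stay there as long as desired, and collect all the reports.

\subsubsection*{\textbf{Junctions}}

The construction rests on the following observation. At a small scale, a horizon looks like a null hyperplane of Minkowski space, which cuts the unit hyperboloid along a horosphere. The light-cone of a single point cuts out of the hyperboloid a ball, which can be arbitrarily large. A large hyperbolic ball meets as many pairwise disjoint horoballs as one wishes. Hence a single point can reach across any number of horizons.

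In Section~\ref{S:junction} we realize this picture by vacuum initial data, which we call \emph{junctions}. An expanding junction gives a point $p$ that reaches across $k$ cosmological horizons. A contracting junction gives a point $q$ that sees across $k$ black-hole horizons. We connect the two by $k$ exact Schwarzschild--de Sitter regions, and translate one end of each region by a long static time. The long-time evolution then takes place only where the metric is explicit, and Cauchy stability suffices elsewhere.

\subsubsection*{\textbf{Applications}}

Section~\ref{S:applications} deduces Theorem~\ref{T:intro} and discusses its meaning for the entropy. It also shows that a violation of~\eqref{eq:Nbound} needs no gluing at all. Quotients of Schwarzschild--de Sitter with Cauchy surface $S^1\times S^2$ contain diamonds whose edge has area arbitrarily close to $24\pi/\Lambda$, or larger (Theorem~\ref{T:explicit}).

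\subsection*{Plan of the paper}

Section~\ref{S:prelim} fixes the notation and states the results that we quote. In Section~\ref{S:area} we bound from below the area of an edge that approaches a cosmological horizon. Section~\ref{S:junction} constructs the junctions, and Section~\ref{S:assembly} assembles the space-time. The applications are in Section~\ref{S:applications}.

\section{Conventions and preliminaries}\label{S:prelim}

By scaling, we assume from now on that $\Lambda=3$. Thus $12\pi/\Lambda=4\pi$ and $N=\pi$.

\subsection{Causality and initial data}\label{SS:causal}

We use the following standard facts, see~\cite[Ch.~6]{HE}. In a globally hyperbolic space-time the sets $J^\pm(x)$ are closed. The boundary $\partial J^+(p)$ is achronal, and it is locally a Lipschitz graph in any timelike coordinate direction. Each of its points other than $p$ is joined to $p$ by a null geodesic contained in $\partial J^+(p)$, called a \emph{generator}. Where the graph is differentiable, its tangent hyperplane is the orthogonal complement of the generator. The same holds for $\partial J^-(q)$.

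A Lipschitz surface is \emph{spacelike} if the induced metric is positive definite almost everywhere; it then carries an area measure. For a set $E$, we let $|E|$ be the supremum of the total areas of finitely many disjoint Borel subsets of $E$, each contained in a spacelike Lipschitz surface. If $E$ is a smooth spacelike surface, this is the usual area.

For a spacelike hypersurface with induced metric $\gamma$ and future unit normal $n$, we set $K(Y,Z)=g(\nabla_Yn,Z)$. If $K=\pm c\gamma$ with $c$ constant, the vacuum constraint equations reduce to
\begin{equation}\label{eq:constraint}
\Scal(\gamma)+6c^2=6 .
\end{equation}
Smooth vacuum data on $\Sigma$ have a maximal globally hyperbolic development $M$, which is also the maximal development of any other spacelike Cauchy surface of $M$, see~\cite{CBG,Ringstrom}. Every globally hyperbolic development $\cR$ of an open set $A\subset\Sigma$ embeds isometrically in $M$. If an inextendible causal curve of $M$ meets $\cR$, each component of the intersection contains a point of $A$. Since the curve meets $\Sigma$ only once, it crosses $\Sigma$ in $A$ and the intersection is connected. In particular, $\cR$ is causally convex in $M$.

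\subsection{The Schwarzschild--de Sitter space-time}\label{SS:SdS}

Fix $0<m<1/\sqrt{27}$, and let $r_b<r_c$ be the positive roots of
\[
f(r):=1-r^2-\frac{2m}{r}.
\]
The \emph{static patch} is $P=\R\times(r_b,r_c)\times S^2$, with the metric $-f\,dt^2+f^{-1}dr^2+r^2g_{S^2}$. We let $\cS=Q\times S^2$ be the Kruskal extension of $P$ around the black-hole bifurcation sphere, further extended across the future cosmological horizon of $P$, see~\cite{GH}. Here $Q\subset\R^2$ is open, and
\begin{equation}\label{eq:doublenull}
g=-e^{2\omega}\,dU\,dV+r^2g_{S^2},
\end{equation}
where $\omega,r$ are smooth functions on $Q$ and the null coordinates $U,V$ increase towards the future. We normalize them so that the five blocks of $\cS$ are as follows:
\begin{center}
\begin{tabular}{lll}
the static patch $P$ & $U<0$, & $0<V<1$,\\
the future cosmological region $F$ & $U<0$, & $V>1$,\\
the black hole $B$ & $U>0$, & $0<V<1$,\\
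the second static patch $P'$ & $U>0$, & $V<0$,\\
the white hole & $U<0$, & $V<0$.
\end{tabular}
\end{center}
The cosmological region and the two holes are cut off by the spacelike boundary curves $r=\infty$ and $r=0$ of $Q$. The future cosmological horizon of $P$ is $\{U<0,\,V=1\}$. On it $r=r_c$, and its generators are the $U$-lines. We denote by $\Phi_T$ the isometry of $\cS$ that extends the translation $t\mapsto t+T$ of $P$; it preserves each block.

\begin{lemma}\label{L:static}
Let $x^+\in P$, $x^-\in B$, and let $\cK\subset P$ be compact. For $T$ large,
\[
\Phi_T(\cK)\subset I^+(x^+)\qquad\text{and}\qquad \cK\subset I^-(\Phi_T(x^-)).
\]
Moreover, every generator of $\{V=1\}$ meets $I^+(x^+)$.
\end{lemma}

\begin{proof}
Two points of $P$ are chronologically related as soon as the difference of their static times exceeds their distance in the optical metric $f^{-2}dr^2+f^{-1}r^2g_{S^2}$. This gives the first inclusion. It also gives the second, because the past-directed $U$-line through $x^-$ enters $P$. Finally, $I^+(x^+)$ contains a whole sphere of symmetry in $P$, and the $V$-lines through this sphere meet every generator of $\{V=1\}$.
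\end{proof}

Fix, once and for all, a number $\lambda$ with $1<\lambda<\min\{2,\,r_c/r_b\}$. For $a>0$, set
\begin{equation}\label{eq:gamma}
c:=\sqrt{1+a^{-2}},\qquad
\gamma_a:=\frac{dr^2}{f+c^2r^2}+r^2g_{S^2}=\frac{dr^2}{1+r^2/a^2-2m/r}+r^2g_{S^2}.
\end{equation}
This is a Kottler metric of scalar curvature $-6/a^2$, and it is not Einstein. We always take $a$ so small that $f+c^2r^2>0$ for $r\ge r_b/\lambda$. We say that a curve in $Q$ is \emph{spacelike} if it can be oriented so that $\dot U>0>\dot V$.

\begin{lemma}\label{L:umbilic}
There are spacelike curves $\sigma^+,\sigma^-$ in $Q$, parametrized by $r\in[r_c/\lambda,\lambda r_c]$ and $r\in[r_b/\lambda,\lambda r_b]$ respectively, such that the data induced on $\sigma^\pm\times S^2$ are $(\gamma_a,\pm c\gamma_a)$, and:
\begin{enumerate}
\item on $\sigma^+$ we have $U<0<V$; the coordinate $U$ is decreasing in $r$; and $V-1$ has the sign of $r-r_c$;
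\item on $\sigma^-$ we have $U>0$ and $V<1$; the coordinate $U$ is increasing in $r$; and $V$ has the sign of $r_b-r$.
\end{enumerate}
\end{lemma}

\begin{proof}
In outgoing Eddington--Finkelstein coordinates, which cover $P$, $F$ and the horizon between them, $g=-f\,du^2-2\,du\,dr+r^2g_{S^2}$, and $U$ is an increasing function of $u$. Put $\beta=\sqrt{f+c^2r^2}$, and let $\sigma^+$ be a solution of $du/dr=-1/(\beta(\beta+cr))$. Its unit tangent and its future unit normal are
\[
\beta\,\partial_r-\frac{1}{\beta+cr}\,\partial_u\qquad\text{and}\qquad n=cr\,\partial_r+\frac{1}{\beta+cr}\,\partial_u .
\]
So the induced metric is $\gamma_a$, and the principal curvature along the spheres is $n(r)/r=c$. By the momentum constraint, the radial principal curvature is $(cr)'=c$. Property (1) follows because $r_c/\lambda>r_b$. The curve $\sigma^-$ is obtained by the time-reversed formula, in the ingoing coordinates that cover $P'$ and $B$. Property (2) follows because $\lambda r_b<r_c$.
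\end{proof}

\subsection{Metrics of constant scalar curvature}

We write $(\Hyp^3,\gH)$ for hyperbolic space. In the half-space model, the points are $x=(x',z)\in\R^2\times(0,\infty)$, and $\gH=z^{-2}|dx|^2$. Norms and covariant derivatives of tensors refer to $\gH$. We quote three results.

The first is the case $n=3$, $b=1$, $\sigma=3$ of~\cite[Th.~3.1, Th.~3.3 and Rem.~3.4]{CD18}.\footnote{The correction term in~\cite{CD18} is produced by an inverse function theorem, so its weighted norm is bounded by that of the source term, denoted there by $R_\chi-R(g_\chi)$. This is the estimate that we use.}

\begin{theorem}[Chru\'sciel--Delay]\label{T:CD}
Fix an integer $j\geq2$. Let $\hat h_a$, for $a>0$ small, be smooth metrics of scalar curvature $-6$ on $\{|x|<5\}$, such that
\[
\lim_{a\to0}\ \sup z^{-3}|\nabla^l(\hat h_a-\gH)|=0\qquad\text{for every } l\geq0 .
\]
Then, for $a$ small, there is a $C^j$ metric $\tilde h_a$ of scalar curvature $-6$ on $\{|x|<5\}$, equal to $\gH$ on $\{|x|\le1\}$ and to $\hat h_a$ on $\{|x|\geq4\}$, with
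\[
\lim_{a\to0}\ \sup z^{-1}|\nabla^l(\tilde h_a-\gH)|=0\qquad\text{for } 0\le l\le j .
\]
\end{theorem}

A \emph{static potential} of a metric $h$ is a non-zero solution $\varphi$ of
\[
\nabla^2_h\varphi-(\Delta_h\varphi)h-\varphi\Ric_h=0.
\]
The second result is Corvino's local deformation theorem~\cite[Th.~1]{Corvino}. Its uniformity with respect to the metric and the smoothness of the correction are in~\cite[Th.~5.9, Prop.~5.10, Cor.~5.11]{CD03}; see also~\cite[Sect.~2]{Delay}. The numbers of derivatives below are not optimal.

\begin{theorem}[Corvino, Chru\'sciel--Delay]\label{T:Corvino}
Let $\Omega$ be a relatively compact, connected, smooth domain in a three-manifold. Let $h$ be a $C^{15}$ metric of scalar curvature $-6$ on $\overline\Omega$, with no static potential on $\Omega$. Let $h_n$ be smooth metrics that converge to $h$ in $C^{15}(\overline\Omega)$, and such that $\Scal(h_n)+6$ vanishes on $\Omega$ outside a fixed compact subset of $\Omega$. Then, for $n$ large, there are smooth symmetric tensors $e_n$ supported in $\overline\Omega$, with $\Scal(h_n+e_n)=-6$ on $\Omega$ and $e_n\to0$ in $C^{10}$.
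\end{theorem}

The third result is~\cite[Sect.~4 and footnote~2]{Chr}.

\begin{theorem}[Chru\'sciel]\label{T:analytic}
There is an integer $j_0$ with the following property. If a $C^{j_0}$ metric of constant scalar curvature on a connected three-manifold has a static potential, then it is real-analytic in a suitable atlas.
\end{theorem}

\section{Area of the edge near a cosmological horizon}\label{S:area}

All smooth cross-sections of the cosmological horizon have the same area $4\pi r_c^2$. In this section we show that an edge which approaches the horizon inherits this area, even though the two light-cones are only Lipschitz. For $G\subset S^2$, we write $|G|$ for its standard measure.

\begin{proposition}\label{P:area}
Let $-\infty\le U_0<0$ and $H=\{U_0<U<0,\ V=1\}$. Let $\cO\subset\{U_0<U<0\}$ be an open neighborhood of $H$ in $\cS$. For each large $T$, let $M_T$ be a globally hyperbolic space-time that contains $\cO$ isometrically, with the same time orientation, and let $p_T,q_T\in M_T\setminus\cO$. Assume that:
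\begin{enumerate}
\item[(i)] the set $\cF:=J^+(p_T)\cap\cO$ does not depend on $T$;
\item[(ii)] $J^-(q_T)\cap\cO\subset\{V<1\}$, and each compact subset of $\cO\cap\{V<1\}$ is contained in $J^-(q_T)$ for $T$ large.
\end{enumerate}
Let $G$ be the set of those $y\in S^2$ for which the generator $\{(U,1,y):U_0<U<0\}$ meets both $\cF$ and its complement. Then $G$ is open, and
\[
\liminf_{T\to\infty}|E(p_T,q_T)\cap\cO|\ \geq\ r_c^2\,|G| .
\]
\end{proposition}

\begin{proof}
Fix $y_0\in G$. Since $\cF$ is a closed future set in $\cO$, the generator over $y_0$ has a first point $x_0$ in $\cF$. We use the coordinates $\tau=U+V$ and $w=V-U$. Then $\partial_\tau$ is timelike, $H$ is the graph $\tau=2-w$, and
\[
g=\tfrac14e^{2\omega}(-d\tau^2+dw^2)+r^2g_{S^2}.
\]
In a small coordinate box around $x_0$, the boundary $\partial\cF$ is a Lipschitz graph $\tau=\phi(w,y)$. By (ii), for $T$ large, $\partial J^-(q_T)$ is a Lipschitz graph $\tau=\psi_T(w,y)$ in the same box, and $\psi_T\to2-w$ uniformly. At points of differentiability, the covectors $d\tau-d\phi$ and $d\tau-d\psi_T$ are null and dual to the generators. In particular,
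\begin{equation}\label{eq:eikonal}
(\partial_w\phi)^2+\frac{e^{2\omega}}{4r^2}\,|d_y\phi|^2=1 .
\end{equation}

\smallskip\noindent
\textbf{Step 1.} \emph{After shrinking the box, there is $\delta>0$ such that $\partial_w\phi\geq-1+\delta$ almost everywhere.}

Otherwise there are points of differentiability $x_n\to x_0$ at which $\partial_w\phi\to-1$. By~\eqref{eq:eikonal}, $d\tau-d\phi$ tends to $2\,dV$ along this sequence. So the directions of the generators at $x_n$ tend to that of $\partial_U$. Since $p_T\notin\cO$, these generators stay in $\cF$ towards the past as long as they stay in $\cO$. They converge to the generator of $H$ through $x_0$, which therefore lies in $\cF$ also before $x_0$. This contradicts the choice of $x_0$.

\smallskip\noindent
\textbf{Step 2.} \emph{We have $d\psi_T\to-dw$ in $L^\infty$.}

Otherwise there are $T_n\to\infty$ and points $x_n\in\partial J^-(q_{T_n})$, converging to some $x\in H$, whose generators converge to a future-directed null direction $\xi$ not parallel to $\partial_U$. By~\eqref{eq:doublenull}, $dV(\xi)>0$. So the geodesic issued from $\xi$ enters $\{V>1\}$ immediately, and hence so do the generators through $x_n$, for $n$ large. Since $q_{T_n}\notin\cO$, they stay in $J^-(q_{T_n})$ as long as they stay in $\cO$. This contradicts (ii).

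\smallskip\noindent
\textbf{Step 3.} \emph{Conclusion.}

By the previous steps, the functions $\phi-\psi_T$ are uniformly Lipschitz and satisfy $\partial_w(\phi-\psi_T)\geq\delta/2$ for $T$ large. Moreover, they converge uniformly to $\phi+w-2$, which vanishes at the projection of $x_0$. Hence there is a neighborhood $D$ of $y_0$, independent of $T$, over which the zero set of $\phi-\psi_T$ is a graph $w=w_T(y)$, with $w_T$ uniformly Lipschitz. The same argument applied to $\phi+w-2$ shows that $D\subset G$.

The corresponding Lipschitz surface over $D$ is contained in $E(p_T,q_T)$. Along it, $U$ is a uniformly Lipschitz function of $y$. By Step 2, the Lipschitz constant of $2V=\psi_T+w$ tends to zero. Also, $r\to r_c$ uniformly. By~\eqref{eq:doublenull}, the induced metric converges to $r_c^2g_{S^2}$ in $L^\infty(D)$.

Finally, any compact subset of $G$ is a finite disjoint union of Borel sets, each contained in some such $D$. The pieces of the edge found over them are disjoint. The claim follows by exhausting $G$.
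\end{proof}

\section{Junctions}\label{S:junction}

We now construct vacuum data in which one nearly hyperbolic ball reaches across $k$ exact horizons. Throughout this section, $r_*$ is either $r_b$ or $r_c$. We fix $o\in\Hyp^3$, and denote by $B_L$ the open hyperbolic ball of center $o$ and radius $L$.

\begin{proposition}\label{P:junction}
Let $k\geq1$. There are $0<L_1<L_2$, depending only on $k$ and $\lambda$, with the following property. For every small $a>0$, there is a smooth, compact, connected Riemannian three-manifold $(X_a,h_a)$ with boundary, of scalar curvature $-6$, such that:
\begin{enumerate}
\item $X_a$ contains $k$ pairwise disjoint collars $[r_*/\lambda,\lambda r_*]\times S^2$, on which $a^2h_a=\gamma_a$, and $\partial X_a$ is the union of their spheres $\{r=r_*/\lambda\}$;
\item $\overline{B}_{L_2}$ is embedded in the interior of $X_a$, and $h_a\to\gH$ in $C^{10}(\overline{B}_{L_2})$ as $a\to0$;
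\item in each collar, $\overline{B}_{L_1}$ meets the region $\{r<r_*\}$;
\item in each collar, $\overline{B}_{L_2}\cap\{r=r_*\}$ has $h_a$-area at most $4\pi\sinh^2L_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Position of the holes.}

Choose $k$ distinct geodesic rays from $o$. For the $i$-th ray, take half-space coordinates in which $o=(0,\eta)$ and the ray is vertical and points upwards. For $\eta\in(0,1)$ small, the $k$ half-spaces $\{|x|\geq1\}$ are pairwise disjoint; we fix such an $\eta$. Choose $L_1<L_2$ with
\begin{equation}\label{eq:L}
20<\eta e^{L_1}<\eta e^{L_2}<20\lambda .
\end{equation}
In the $i$-th system of coordinates, let $\varrho$ be the distance from the point $(0,40r_*/a)$, and put $r=r_i:=a\sinh\varrho$. The formula for the hyperbolic distance gives
\begin{equation}\label{eq:r}
\sqrt{r^2+a^2}=a\cosh\varrho=\frac{20r_*}{z}+\frac{a^2|x|^2}{80r_*z}.
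\end{equation}
Hence $r\to20r_*/z$ locally uniformly as $a\to0$. Moreover, for $a$ small, the ball $\{r\le3r_*\}$ is contained in $\{z>6\}$, and $r\geq10r_*/z$ on $\{z\le6\}$.

The maximum of $z$ on $\overline B_L$ is $\eta e^L$. So~\eqref{eq:L} shows that, for $a$ small, $\overline B_{L_2}\subset\{r_i>r_*/\lambda\}$ and $\overline B_{L_1}$ meets $\{r_i<r_*\}$, for every $i$.

On $\{r\geq r_*/\lambda\}$, consider the metric
\[
\hat h_a:=\gH+\frac{2ma^2}{r^3+a^2r-2ma^2}\,d\varrho^2 .
\]
Since $a^2\gH=(1+r^2/a^2)^{-1}dr^2+r^2g_{S^2}$, we have $a^2\hat h_a=\gamma_a$. In particular, $\Scal(\hat h_a)=-6$. All the covariant derivatives of $d\varrho$ are bounded on $\{\varrho\geq1\}$, and $\partial_\varrho=\sqrt{r^2+a^2}\,\partial_r$. Therefore
\begin{equation}\label{eq:decay}
|\nabla^l(\hat h_a-\gH)|\le C_l\,a^2r^{-3}\qquad\text{on }\{r\geq r_*/\lambda\},
\end{equation}
with $C_l$ independent of $a$. On $\{|x|<5\}$, the right-hand side is at most $C_l'a^2z^3$.

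\smallskip\noindent
\textbf{Step 2.} \emph{A non-compact junction.}

Fix $j\geq\max\{16,j_0\}$, with $j_0$ as in Theorem~\ref{T:analytic}. Apply Theorem~\ref{T:CD} in each of the $k$ systems of coordinates. For $a$ small, we obtain a $C^j$ metric $\tilde h_a$ of scalar curvature $-6$ on
\[
Y:=\Hyp^3\setminus\bigcup_i\{r_i<r_*/\lambda\}.
\]
It equals $\gH$ outside the half-spaces $\{|x|\geq1\}$, and $\hat h_a$ on each $Y\cap\{|x|\geq4\}$. By Theorem~\ref{T:CD} and~\eqref{eq:decay}:
\begin{itemize}
\item $\tilde h_a\to\gH$ in $C^j(\overline B_{L_2})$ as $a\to0$;
\item for fixed $a$, the tensor $\tilde h_a-\gH$ and its first two derivatives tend to zero at infinity.
\end{itemize}
From now on, $a$ is fixed. It remains to make the manifold compact and the metric smooth, without changing the collars $\{r_*/\lambda\le r_i\le\lambda r_*\}$.

\smallskip\noindent
\textbf{Step 3.} \emph{Closing up.}

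Fundamental groups of closed hyperbolic manifolds are residually finite. So, for every $n$, there is a closed hyperbolic three-manifold $Z_n$ that contains an isometric copy of $B_{n+2}$. For $n$ large, let $X^n$ be $Z_n$ with the $k$ balls $\{r_i<r_*/\lambda\}$ removed. Interpolate between $\tilde h_a$ and $\gH$ on $B_{n+1}\setminus B_n$, and then mollify away from the sets $\{r_i\le3r_*\}$. This gives smooth metrics $h_n'$ on $X^n$ such that:
\begin{itemize}
\item $h_n'=\tilde h_a$ on the sets $\{r_i\le 3r_*\}$;
\item $h_n'\to\tilde h_a$ in $C^j$ on compact subsets of $Y$;
\item $\epsilon_n:=\sup|\Scal(h_n')+6|\to0$.
\end{itemize}
Consider the Dirichlet problem
\[
-8\Delta_{h_n'}u+\Scal(h_n')\,u+6u^5=0\quad\text{on }X^n,\qquad u=1\quad\text{on }\partial X^n .
\]
The constants $(1-\epsilon_n/6)^{1/4}$ and $(1+\epsilon_n/6)^{1/4}$ are a subsolution and a supersolution. So there is a smooth solution $u_n$ between them, and $\Scal(u_n^4h_n')=-6$. By interior elliptic estimates, $u_n\to1$ in $C^{j-1}$ on compact subsets of the interior of $Y$.

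Let $\chi$ be a fixed smooth function that vanishes on the sets $\{r_i\le2r_*\}$ and equals $1$ outside the sets $\{r_i\le3r_*\}$. Put
\[
h_n'':=\big(1+\chi(u_n-1)\big)^4h_n' .
\]
This metric is smooth and equals $\hat h_a$ on the collars. It has scalar curvature $-6$ outside the shells $\{2r_*\le r_i\le3r_*\}$, and it converges to $\tilde h_a$ in $C^{15}$ on compact subsets of $Y$.

\smallskip\noindent
\textbf{Step 4.} \emph{Correction of the scalar curvature.}

Choose $L_3>L_2$ so that $B_{L_3}$ contains all the balls $\{r_i\le3r_*\}$, and let
\[
\Omega:=B_{L_3}\setminus\bigcup_i\{r_i\le\lambda r_*\}.
\]
This is a connected smooth domain. Since $\lambda<2$, it contains the shells of Step 3.

We claim that $\tilde h_a$ has no static potential on $\Omega$. Otherwise, by Theorem~\ref{T:analytic}, the function $|\Ric_{\tilde h_a}+2\tilde h_a|^2$ would be real-analytic on $\Omega$. But it vanishes near $o$, where the metric is hyperbolic, and it does not vanish on the shells, where the metric is Kottler.

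So Theorem~\ref{T:Corvino} applies. For $n$ large, it gives a smooth metric $h_n''+e_n$ of scalar curvature $-6$ on $X^n$, which is unchanged on the collars. We fix $n$ so large that this metric is within $a$ of $\tilde h_a$ in $C^{10}(\overline B_{L_2})$, and call the result $(X_a,h_a)$.

Properties (1), (2) and (3) are now proved. For (4), note that $h_a$ and $\gH$ induce the same metric on the sphere $\{r_i=r_*\}$. The part of this sphere in $\overline B_{L_2}$ lies on the boundary of the convex set $\overline B_{L_2}\cap\{r_i\le r_*\}$. The nearest-point projection maps $\partial B_{L_2}$ onto this boundary and is $1$-Lipschitz. So the area is at most that of $\partial B_{L_2}$.
\end{proof}

Let $\gamma=a^2h_a$, and let $c$ be as in~\eqref{eq:gamma}. By~\eqref{eq:constraint}, both $(\gamma,c\gamma)$ and $(\gamma,-c\gamma)$ are vacuum data on $X_a$. We define:
\begin{itemize}
\item the \emph{expanding junction} $X^+$, with $r_*=r_c$ and data $(\gamma,c\gamma)$;
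\item the \emph{contracting junction} $X^-$, with $r_*=r_b$ and data $(\gamma,-c\gamma)$.
\end{itemize}
By Lemma~\ref{L:umbilic}, the data on each collar of $X^\pm$ are those of $\sigma^\pm\times S^2$.

\begin{proposition}\label{P:points}
For $a$ small, the maximal development of $B_{L_2}\subset X^+$ contains a point $p$, strictly to the past of $B_{L_2}$, such that $\cP:=J^+(p)\cap B_{L_2}$ contains $\overline B_{L_1}$. Likewise, the maximal development of $B_{L_2}\subset X^-$ contains a point $q$, strictly to the future of $B_{L_2}$, such that $\cQ:=J^-(q)\cap B_{L_2}$ contains $\overline B_{L_1}$.
\end{proposition}

\begin{proof}
By time reversal, it is enough to consider $X^+$. Multiply the space-time metric by $a^{-2}$. The equations become $\Ric=3a^2g$, and the data become $(h_a,\sqrt{1+a^2}\,h_a)$. As $a\to0$, these data converge in $C^{10}(\overline B_{L_2})$ to $(\gH,\gH)$. The limit data are those of the future unit hyperboloid in Minkowski space, with $o=(1,0)$.

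Fix $L\in(L_1,L_2)$, and let $p=(e^{-L},0)$. The point of the hyperboloid at distance $s$ from $o$ is in the future of $p$ if and only if $\cosh s-\sinh s\geq e^{-L}$, that is, $s\le L$. So the part of $J^+(p)$ below the hyperboloid is a compact subset of the domain of dependence of $B_{L_2}$, and it meets the hyperboloid in $\overline B_L$.

We now use Cauchy stability~\cite[Ch.~15]{Ringstrom}; the cosmological constant enters the reduced equations as a smooth parameter. For $a$ small, a development of the rescaled data is defined on a fixed neighborhood of this compact set, and converges there to the Minkowski metric in $C^1$. Its light-cones then lie between those of two flat metrics with speeds of light $1\pm o(1)$. Since $L_1<L<L_2$, the claim follows.
\end{proof}

\section{Construction of the space-time}\label{S:assembly}

We can now prove the precise form of the main result.

\begin{theorem}\label{T:main}
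Let $0<m<1/\sqrt{27}$, $k\geq1$ and $\varepsilon>0$, and let $\cK$ be a compact subset of the static patch $P$ of mass $m$. There exist a smooth, connected, globally hyperbolic, four-dimensional space-time $(M,g)$ with compact Cauchy surfaces and $\Ric=3g$, and points $p\ll q$ in $M$, such that:
\begin{enumerate}
\item $|E(p,q)|>4\pi kr_c^2-\varepsilon$;
\item $C(p,q)$ contains $k$ pairwise disjoint open sets, each isometric to a neighborhood of $\cK$ in $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $a$ so small that Propositions~\ref{P:junction} and~\ref{P:points} apply, and that
\begin{equation}\label{eq:a}
4\pi k\,a^2\sinh^2L_2<\varepsilon .
\end{equation}
The space-time will depend on one further parameter $T$, which will be chosen large at the end.

\smallskip\noindent
\textbf{Step 1.} \emph{The initial data.}

Let $\sigma^\pm$ be as in Lemma~\ref{L:umbilic}, and let $\sigma_T^-:=\Phi_T(\sigma^-)$. The curve $\sigma_T^-$ has the same properties as $\sigma^-$, and we identify the collars of $X^-$ with $\sigma^-_T\times S^2$. Let $e^+$ be the point of $\sigma^+$ where $r=\lambda r_c$, and $e^-$ the point of $\sigma_T^-$ where $r=\lambda r_b$. Let $(U_0,1)$ be the point of $\sigma^+$ where $r=r_c$.

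We choose two smooth spacelike curves in $Q$ from $e^+$ to $e^-$:
\begin{itemize}
\item a curve $\zeta_p$ that contains all of $\sigma^+$, and the arc $\sigma_T^-\cap\{r\geq r_b\}$;
\item a curve $\zeta_q$ that contains the arc $\sigma^+\cap\{r\geq r_c\}$, and all of $\sigma_T^-$.
\end{itemize}
Such curves exist. In both cases, one has to join a point $(U_1,V_1)$ to a point $(U_2,V_2)$, with $U_1<0<U_2$ and $1\geq V_1>V_2\geq0$. The broken null line through $(U_1,V_2)$ joins them inside $Q$. A nearby spacelike curve does the same, and can be made to continue the two given arcs smoothly.

For each $i=1,\dots,k$, remove the $i$-th collar from $X^+$ and from $X^-$. In their place, insert a copy of $\zeta_p\times S^2$, with the data induced by $\cS$. Near its two ends, this cylinder has the same data as the collars. We obtain smooth vacuum data on a closed connected manifold $\Sigma_p$, which contains all of $X^+$. Let $M_T$ be their maximal globally hyperbolic development.

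\smallskip\noindent
\textbf{Step 2.} \emph{A second Cauchy surface, and the two tips.}

Let
\[
\cR:=\cS\cap\{U(e^+)<U<U(e^-),\ \ V(e^-)<V<V(e^+)\}.
\]
This set is causally convex in $\cS$. With their end spheres removed, both $\zeta_p\times S^2$ and $\zeta_q\times S^2$ are Cauchy surfaces for it. By Section~\ref{SS:causal}, $M_T$ contains $k$ pairwise disjoint, causally convex copies $\cR_1,\dots,\cR_k$ of $\cR$.

Let $\Sigma_q$ be obtained from $\Sigma_p$ by replacing $\zeta_p\times S^2$ with $\zeta_q\times S^2$ in each $\cR_i$. An inextendible causal curve either crosses $\Sigma_p$ in some $\cR_i$, or avoids all the $\cR_i$. In both cases, it meets $\Sigma_q$ exactly once. So $\Sigma_q$ is a smooth spacelike Cauchy surface of $M_T$, and it contains all of $X^-$, with its data.

Consequently, both developments in Proposition~\ref{P:points} embed in $M_T$. We obtain points $p,q\in M_T$ with
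\[
J^+(p)\cap\Sigma_p=\cP\subset X^+,\qquad J^-(q)\cap\Sigma_q=\cQ\subset X^- .
\]
As subsets of $X^\pm$, the sets $\cP$ and $\cQ$ do not depend on $T$.

Fix $i$, and identify $\cR_i$ with $\cR$. By Proposition~\ref{P:junction}(3) and Lemma~\ref{L:umbilic}, there are points $x^+\in P$ and $x^-\in B$, independent of $T$, such that
\begin{equation}\label{eq:xpm}
x^+\in\cR_i\cap J^+(p),\qquad U(x^+)>U_0,\qquad \Phi_T(x^-)\in\cR_i\cap J^-(q).
\end{equation}
Note that $P\cap\{U>U_0\}\subset\cR$ for every $T$.

\smallskip\noindent
\textbf{Step 3.} \emph{The two light-cones near the $i$-th horizon.}

We verify the hypotheses of Proposition~\ref{P:area} for
\[
\cO:=I^+(\sigma^+\times S^2)\cap\{U_0<U<0,\ V<V(e^+)\}\subset\cR_i ,
\]
where the chronological future is taken in $\cS$. This is an open neighborhood of $H=\{U_0<U<0,\ V=1\}$, and it does not depend on $T$.

We have $p\notin\cO$, because $p$ is in the past of $\Sigma_p$ and $\cO$ is in its future. We have $q\notin\cO$, because otherwise~\eqref{eq:xpm} and causal convexity would give $U(q)\geq U(\Phi_T(x^-))>0$.

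\emph{Hypothesis} (i). A causal curve from $p$ to a point of $\cO$ crosses $\Sigma_p$ at a point of $\cP\cap\cR_i$, and then stays in $\cR_i$. So $J^+(p)\cap\cO$ is the part of $\cO$ in the causal future of $\cP\cap\cR_i$, computed in $\cS$. Since $\cP\cap\cR_i$ is a fixed subset of $\sigma^+\times S^2$, the set $J^+(p)\cap\cO$ does not depend on $T$.

\emph{Hypothesis} (ii). A point $(U,V,y)\in\cO$ with $V\geq1$ lies in the causal future of $(U_0,1,y)$. The latter point belongs to $\Sigma_q$ but not to $X^-$, so it is not in $J^-(q)$. Hence $J^-(q)\cap\cO\subset\{V<1\}$. Next, a compact subset of $\cO\cap\{V<1\}$ is contained in $P\cap\{U>U_0\}$. By Lemma~\ref{L:static}, for $T$ large, it lies in the past of $\Phi_T(x^-)$ in $\cS$. By causal convexity the same holds in $\cR_i$, and so the set lies in $J^-(q)$.

\smallskip\noindent
\textbf{Step 4.} \emph{Conclusion.}

By Lemma~\ref{L:static} and~\eqref{eq:xpm}, every generator of $H$ meets $J^+(p)$. If $(U_0,1,y)\notin\cP$, then an initial part of the generator over $y$ lies outside the closed set $J^+(p)$. So the set $G$ of Proposition~\ref{P:area} contains every such $y$. By Proposition~\ref{P:junction}(4) and $\gamma=a^2h_a$,
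\[
r_c^2\,|S^2\setminus G|\le4\pi a^2\sinh^2L_2 .
\]
We apply Proposition~\ref{P:area} in each of the disjoint sets $\cR_i$, and add the results. Together with~\eqref{eq:a}, this gives
\[
\liminf_{T\to\infty}|E(p,q)|\ \geq\ 4\pi k\,\big(r_c^2-a^2\sinh^2L_2\big)\ >\ 4\pi kr_c^2-\varepsilon .
\]

Finally, let $\cK'\subset P$ be a non-empty compact neighborhood of $\cK$. By Lemma~\ref{L:static}, there is $T_0$, independent of $T$, such that $\Phi_{T_0}(\cK')\subset I^+(x^+)$. In particular, $\Phi_{T_0}(\cK')\subset P\cap\{U>U_0\}$. By the same lemma, $\Phi_{T_0}(\cK')\subset I^-(\Phi_T(x^-))$ for $T$ large. So each $\cR_i$ contains a copy of $\cK'$ that lies in $I^+(p)\cap I^-(q)$. This proves (2), and also that $p\ll q$. We take $M=M_T$ with $T$ large.
\end{proof}

\section{Applications}\label{S:applications}

\subsection{Failure of the $N$-bound by an arbitrary factor}

\begin{proof}[Proof of Theorem~\ref{T:intro}]
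By scaling, we may assume $\Lambda=3$. As $m\to0$, we have $r_c\to1$. So it suffices to apply Theorem~\ref{T:main} with $m$ small.
\end{proof}

\begin{remark}[Physical interpretation]
The entropy in the $N$-bound is a semi-classical quantity, while Theorem~\ref{T:main} is a purely geometric statement. It contradicts the $N$-bound through each of the two contributions counted in~\cite{Bousso}, separately.

First, the edge approaches $k$ distinct cosmological horizons, of total Gibbons--Hawking entropy $k\pi r_c^2$. Second, $\cK$ is arbitrary, so the diamond comes as close as one wishes to $k$ distinct black holes, for as long a static time as one wishes. Their total Bekenstein--Hawking entropy is $k\pi r_b^2$. Both quantities exceed $N=\pi$ by an arbitrary factor when $k$ is large. No matter is present, so the bound cannot be restored by restricting the matter fields, a possibility raised in~\cite{BDM}.
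\end{remark}

\subsection{An explicit counterexample}

For two horizons, the junctions can be replaced by the Schwarzschild--de Sitter space-time itself.

Let $\widetilde\cS$ be its maximal analytic extension. It is a periodic chain of blocks, in which black-hole and cosmological bifurcation spheres alternate. Let $\Theta$ be the isometry that shifts the chain by one period; it commutes with the Killing flow $\Phi$. For $T\in\R$, consider
\[
M_T:=\widetilde\cS\,/\,\langle\Phi_{2T}\circ\Theta\rangle .
\]
These quotients are well known, see Beig--Heinzle~\cite{BH}. They are globally hyperbolic, with Cauchy surface $S^1\times S^2$. Indeed, one can join two consecutive black-hole bifurcation spheres by a spacelike cylinder whose translates under $\Phi_{2T}\circ\Theta$ fit together smoothly, and the union of these translates is an invariant Cauchy surface of $\widetilde\cS$.

\begin{theorem}\label{T:explicit}
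Let $0<m<1/\sqrt{27}$ and $\varepsilon>0$. For $T$ large, $M_T$ contains points $p\ll q$ with
\[
|E(p,q)|>8\pi r_c^2-\varepsilon .
\]
In particular, \eqref{eq:Nbound} fails in $M_T$ for $T$ large, as soon as $m<1/(4\sqrt2)$.
\end{theorem}

\begin{proof}
Let $S$ be a cosmological bifurcation sphere of $\widetilde\cS$. Let $P_L,P_R$ be the two adjacent static patches, $B_L,B_R$ their black holes, and $H_L,H_R$ their future cosmological horizons. We choose the labels so that $\Theta(B_L)=B_R$, and so that $\Phi$ is future-directed on $P_R$. Then $\Phi$ is past-directed on $P_L$.

Fix $x\in B_L$. The points
\[
q_L:=\Phi_{-T}(x)\in B_L\qquad\text{and}\qquad q_R:=\Phi_T(\Theta(x))\in B_R
\]
have the same image $q$ in $M_T$. Choose $\tilde p\in I^-(S)$ in the past cosmological region, so close to a point of $S$ that $J^+(\tilde p)\cap S$ has area less than $\varepsilon/2$. Let $p$ be its image in $M_T$.

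Choose disjoint neighborhoods $\cO_L$ of $H_L$ and $\cO_R$ of $H_R$. We take $\cO_R$ inside the union of $P_R$, $H_R$ and the future cosmological region, and similarly for $\cO_L$. These sets embed in $M_T$ with disjoint images.

Among the lifts of $p$, only $\tilde p$ has a causal future that meets $\cO_L\cup\cO_R$. So hypothesis (i) of Proposition~\ref{P:area} holds, with $U_0=-\infty$. Among the lifts of $q$, only $q_R$ has a causal past that meets $\cO_R$, and it does so only inside $P_R$. Together with Lemma~\ref{L:static}, this gives hypothesis (ii) on $\cO_R$. The same holds on $\cO_L$, with $q_L$ in place of $q_R$.

The set $J^+(\tilde p)$ meets both static patches. By Lemma~\ref{L:static}, it meets every generator of $H_L$ and of $H_R$. The generators issued from $S\setminus J^+(\tilde p)$ start outside it. Proposition~\ref{P:area} now gives
\[
\liminf_{T\to\infty}|E(p,q)|>2\,(4\pi r_c^2-\varepsilon/2).
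\]
Lemma~\ref{L:static} also shows that $p\ll q$ for $T$ large. Finally, $r_c$ is a decreasing function of $m$, and $r_c^2=1/2$ when $m=1/(4\sqrt2)$.
\end{proof}

\begin{remark}
The space-times of Theorem~\ref{T:explicit} have both a past and a future de Sitter infinity. So the $N$-bound fails even in the asymptotically de Sitter class, where it was expected to follow from the generalized second law~\cite{Bousso,BDM}. That argument, like the bounds of~\cite{HSN,MKNI}, concerns observers who reach future infinity. The observer above ends inside a black hole.
\end{remark}

\begin{remark}
In both constructions, the large area is collected from several disjoint pieces of the edge, each close to one cosmological horizon. Our results do not decide whether~\eqref{eq:Nbound} holds, under the dominant energy condition, for each connected component of the edge, or for diamonds whose light-cones have no cut points.
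\end{remark}

\end{document}
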